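\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand\A{\mathrm{A}} \newcommand\Sy{\mathrm{S}} \newcommand\M{\mathrm{M}}
\newcommand\G{\mathrm{G}} \newcommand\N{\mathrm{N}} \newcommand\Pa{\mathrm{P}}
\newcommand\T{\mathrm{T}} \newcommand\PT{\mathrm{PT}} \newcommand\F{\mathbb{F}}
\newcommand\Aut{\mathrm{Aut}} \newcommand\End{\mathrm{End}} \newcommand\Tr{\mathrm{Tr}}
\newcommand\GL{\mathrm{GL}} \newcommand\SL{\mathrm{SL}} \newcommand\PSL{\mathrm{PSL}}
\newcommand\GU{\mathrm{GU}} \newcommand\PSU{\mathrm{PSU}} \newcommand\Sp{\mathrm{Sp}}
\newcommand\PSp{\mathrm{PSp}} \newcommand\GO{\mathrm{O}} \newcommand\POm{\mathrm{P}\Omega}
\newcommand\GaL{\Gamma\mathrm{L}} \newcommand\GaSp{\Gamma\mathrm{Sp}}
\newcommand\GaO{\Gamma\mathrm{O}} \newcommand\PGaO{\mathrm{P}\Gamma\mathrm{O}}
\newcommand\Sz{\mathrm{Sz}} \newcommand\Co{\mathrm{Co}} \newcommand\Suz{\mathrm{Suz}}
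\newcommand\res{^{(\infty)}}
\renewcommand\le{\leqslant} \renewcommand\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\begin{document}

\title[Factors with many nonsolvable composition factors]{A short proof of the classification of factorizations with a factor having many nonsolvable composition factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Xia classified the factorizations of almost simple groups in which one factor has at least two nonsolvable composition factors. We give a short proof of their theorem that needs neither their induction nor a machine computation. A lemma on cyclic Sylow subgroups reduces the known maximal factorizations to four cases, and Hering's theorem on transitive linear groups settles these. The proof also shows that a few factorizations of $\Sp_8(2)$ and $\Sp_{12}(2)$ must be added to the list.
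\end{abstract}

\maketitle

\section{Introduction}

An equation $G=HK$, where $H$ and $K$ are subgroups of a finite group $G$, is a \emph{factorization} of $G$ with \emph{factors} $H$ and $K$. It is \emph{maximal} when both factors are maximal subgroups. The basic case is that of an \emph{almost simple} group, meaning that $L\le G\le\Aut(L)$ for a nonabelian simple group $L$, the \emph{socle}.

The factorizations with core-free factors were found for exceptional socles by Hering, Liebeck and Saxl~\cite{HLS} in 1987, for alternating socles by Liebeck, Praeger and Saxl~\cite{LPS} in 1990, and for sporadic socles by Giudici~\cite{Giudici} in 2006. The memoir~\cite{LPS} also lists the maximal factorizations for classical socles. Building on that list, Li and Xia treated the case of a solvable factor~\cite{LXsolv} and the case of a factor with at least two nonsolvable composition factors~\cite{LX}. Guralnick, Li, Wang and Xia~\cite{GLWX} have dealt with the remaining case.

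Here we give a simpler proof of the main theorem of~\cite{LX}. The original statement needs small amendments, which are included below and identified afterwards. To shorten the tables, let $\T_n(q)$ stand for $\Sp_n(q)'$ or, when $n=6$ and $q$ is even, for either of $\Sp_6(q)$ and $\G_2(q)'$. Let $\PT_n(q)$ be its quotient by the center.

\begin{theorem}\label{main}
Let $G=HK$ be a factorization of an almost simple group with socle $L$, in which $H$ has at least two nonsolvable composition factors and $K$ is core-free. Then one of the following holds.
\begin{itemize}
\item[(a)] $L=\A_n$ with $n\ge10$, and
\begin{itemize}
\item[(a.1)] $H$ is transitive of degree $n$ and $\A_{n-1}\le K\le\Sy_{n-1}$; or
\item[(a.2)] $n=10$, $H$ is transitive, $(\A_5\times\A_5).2\le H\le\Sy_5\wr\Sy_2$, and $K$ is $\SL_2(8)$ or $\SL_2(8).3$; or
\item[(a.3)] $n\in\{12,24\}$, $\A_{n-5}\times\A_5\le H\le\Sy_{n-5}\times\Sy_5$ and $K=\M_n$.
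\end{itemize}
\item[(b)] $(L,H\cap L,K\cap L)$ appears in Table~\ref{tabS} or Table~\ref{tabO}. There $Q\le2$, and $U$ is a nonsolvable subgroup of $\PSp_2(q)$ unless otherwise specified.
\end{itemize}
\end{theorem}

\begin{table}[htbp]
\caption{Symplectic groups, $q$ even. In row 1 the two groups $\T_{2a}(q^b)$ are isomorphic, and $c=b$ except that $c=2$ for $\Sp_4(2)'$ and $\G_2(2)'$.}\label{tabS}
\centering\small
\begin{tabular}{|l|l|l|l|l|}
\hline
row & $L$ & $H\cap L$ & $K\cap L$ & \cite{LX}\\
\hline
1 & $\Sp_{4ab}(q)$ & $(\T_{2a}(q^b)\times\T_{2a}(q^b)).R.P$, & $\Omega^-_{4ab}(q).Q$ & 1, 2\\
 & & $R\le c\times c$, $P\le2$ & &\\
2 & $\Sp_{4\ell}(4)$, $\ell\ge2$ & $\Sp_2(4)\times\Sp_{4\ell-2}(4)$ & $\T_{2\ell}(16).2$ & 3, 8\\
3 & $\Sp_{4\ell}(4)$, $\ell\ge2$ & $(\Sp_2(4)\times\T_{2\ell}(4)).P$, $P\le2$ & $\Omega^-_{4\ell}(4).Q$ & 4, 9\\
4 & $\Sp_{8\ell}(2)$ & $(\Sp_2(4)\times\T_{2\ell}(4)).P$, $P\le2^2$ & $\Omega^-_{8\ell}(2).Q$ & 5, 10\\
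5 & $\Sp_4(q)$, $q=2^{2k+1}\ge8$ & $(\Sp_2(q)\times\Sp_2(q)).P$, $P\le2$ & $\Sz(q)$ & 6\\
6 & $\Sp_6(q)$, $q\ge4$ & $U\times\Sp_4(q)$ & $\G_2(q)$ & 7\\
7 & $\Sp_6(4)$ & $(\Sp_2(4)\times\Sp_2(16)).2$ & $\G_2(4)$ & --\\
\hline
\end{tabular}
\end{table}

\begin{table}[htbp]
\caption{Orthogonal groups}\label{tabO}
\centering\small
\begin{tabular}{|l|l|l|l|l|}
\hline
row & $L$ & $H\cap L$ & $K\cap L$ & \cite{LX}\\
\hline
1 & $\POm^+_{4\ell}(q)$, $\ell\ge2$, $q\ge4$ & $(U\times\PT_{2\ell}(q)).P$, & $\Omega_{4\ell-1}(q)$ & 1, 4\\
 & & $P\le\gcd(2,\ell,q-1)$ & &\\
2 & $\Omega^+_{8\ell}(q)$, $q\in\{2,4\}$ & $(U\times\T_{2\ell}(q^2)).P$, $P\le2^2$, & $\Sp_{8\ell-2}(q)$ & 2, 3, 5, 6\\
 & & $U=\Sp_2(4)$ or $\Sp_2(q^2)$ & &\\
\hline
\end{tabular}
\end{table}

The last column gives the corresponding rows of Tables~1 and~2 of~\cite{LX}. Our statement differs from the one there as follows.
\begin{itemize}
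\item[(i)] Row 7 of Table~\ref{tabS}, and the possibility $P=1$ in row 1, are corrections recorded in~\cite[\S2.2]{GLWX}.
\item[(ii)] In row 1 of Table~\ref{tabS} we allow the derived groups $\Sp_4(2)'\cong\A_6$ and $\G_2(2)'\cong\PSU_3(3)$. Example~\ref{example} shows that this is necessary. We have not seen this correction elsewhere.
\item[(iii)] Rows 2 and 4 of Table~\ref{tabS} are slightly sharper than in~\cite{LX}, and the misprint $\Sp_{22}(4)$ for $\Sp_{22}(2)$ in the orthogonal table is corrected.
\end{itemize}

The proof in~\cite{LX} is an induction on $|G|$ that follows $H$ down chains of maximal subgroups, comparing it with the tables at every step. It also uses a computer calculation and the classification of regular subgroups in~\cite{LPSreg}. We start from the same list of maximal factorizations and replace the induction by three observations. First, a prime with cyclic Sylow subgroups and abelian centralizers cannot divide the order of a subgroup with two nonsolvable composition factors. Comparing orders then leaves four kinds of maximal factorization. Second, the chains of field extension subgroups disappear once $H$ is viewed as a semilinear group over the largest possible field. Third, what remains are groups that are transitive on both types of quadratic forms or on nondegenerate $2$-spaces. Such groups are transitive on $1$-spaces, so Hering's theorem identifies them.

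Several ingredients are borrowed. The study of a linear group through an element of primitive prime order goes back to Hering~\cite{Hering} and was developed in~\cite{GPPS}; primitive prime divisors are also used throughout~\cite{LPS,LX}. The solvability step in Lemma~\ref{key} is a special case of a theorem of Wang and Chen~\cite{WC}, and Lemma~\ref{forms} is due to Inglis~\cite{Inglis}. The matrix argument in Lemma~\ref{lines} is in the manner of Block~\cite{Block}. The groups in that lemma were first determined, from the maximal factorizations, in~\cite[Lemma~4.2]{LPSreg} and~\cite{GGP}. The descriptions of field extension and tensor product subgroups come from~\cite[Chapter~3]{LPS}, and Lemmas~\ref{reduce} and~\ref{nonclassical} follow~\cite{LX}. No result of~\cite{LX,GLWX,LPSreg,GGP} is used in the proof.

Sections~2 and~3 contain the tools and the new examples. The reduction to four cases is made in Section~4, and these cases are treated in Sections~5 and~6.

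\section{Preliminaries}

Groups are finite, and the notation for subgroups of classical groups is that of~\cite{LPS,KL}. We write $X\res$ for the last term of the derived series of $X$. Call a group \emph{rich} if it has at least two nonsolvable composition factors, counted with multiplicity, and \emph{thin} if it has no rich subgroup. Outer automorphism groups of simple groups are solvable. Hence a rich subgroup of an almost simple group is core-free and meets the socle in a rich group.

Recall that $G=HK$ if and only if $H$ is transitive on the coset space $[G:K]$. In that case $|G:K|$ divides $|H|$, and $M=H(M\cap K)$ whenever $H\le M\le G$. We use Dickson's list of the subgroups of $\PSL_2(q)$ \cite[II.8.27]{Huppert} freely. In particular, a nontrivial perfect subgroup of $\PSL_2(q)$ is simple, and the nonsolvable subgroups of $\SL_2(2^f)$ are the groups $\SL_2(2^e)$ with $1<e\mid f$.

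\begin{lemma}\label{product}
Let $H$ be a rich subdirect product of $H_1\times H_2$, where each $H_i\res$ is simple or trivial. Then $H\res=H_1\res\times H_2\res$, and both factors are nontrivial.
\end{lemma}

\begin{proof}
The group $H\res$ is rich and subdirect in $H_1\res\times H_2\res$. A proper subdirect product of two simple groups is simple.
\end{proof}

Call a prime $r$ \emph{regular} for a group $X$ if $X$ has exactly one nonsolvable composition factor $S$, the prime $r$ divides $|S|$ but not $|X|/|S|$, the Sylow $r$-subgroups of $S$ are cyclic, and the elements of order $r$ have abelian centralizers in $S$.

\begin{lemma}\label{key}
If $r$ is regular for $X$, then no rich subgroup of $X$ has order divisible by $r$.
\end{lemma}

\begin{proof}
Let $Y\le X$ have order divisible by $r$. By intersecting $Y$ with a composition series of $X$, we may assume that $Y\le S$. Take $x\in Y$ of order $r$, and put $N=O_{r'}(Y)$.

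Suppose that $N\langle x\rangle$ has a nonabelian chief factor $T^k$ with $T$ simple. By coprime action, the centralizer of $x$ in $T^k$ is a section of $C_N(x)$, and so is abelian. If $x$ moves one of the $k$ factors, however, this centralizer contains a copy of $T$. Otherwise $x$ induces on $T$ the identity or a field automorphism of a group of Lie type \cite[Theorem~7.1.2]{GLS}, and again the centralizer is nonabelian. Thus $N$ is solvable.

Let $M/N$ be a minimal normal subgroup of $Y/N$. Its order is divisible by $r$ and its Sylow $r$-subgroups are cyclic, so it is simple. For a Sylow $r$-subgroup $R$ of $M$, the Frattini argument gives $Y=MN_Y(R)$. As $C_Y(R)$ and $\Aut(R)$ are abelian, $Y/M$ is solvable. So $Y$ is not rich.
\end{proof}

Let $q=p^f$ with $p$ prime. For $fe\ge3$, let $r_e$ be a prime modulo which $p$ has order $fe$. By Zsigmondy's theorem it exists unless $q^e=64$, and then we put $r_e=7$. If $e\ge3$, then $r_e$ does not divide $6pf(q^2-1)$, and $q$ has order $e$ modulo $r_e$ unless $(q,e)=(2,6)$. Put $k^*=2k$, $k/2$ or $k$ according as $k$ is odd, $k\equiv2$ or $k\equiv0\pmod4$.

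\begin{lemma}\label{primes}
The following primes are regular for every almost simple group with socle $S$, provided that $r_6$ is omitted for the linear and unitary groups with $q=2$.
\[
\begin{array}{ll}
S&\text{primes}\\ \hline
\PSL_n(q),\ n\ge4 & r_n,\ r_{n-1}\\
\PSU_n(q),\ n\ge4 & r_{n^*},\ r_{(n-1)^*}\\
\PSp_{2m}(q),\ \Omega_{2m+1}(q),\ m\ge2 & r_{2m},\text{ and }r_m\text{ if $m$ is odd}\\
\POm^-_{2m}(q),\ m\ge4 & r_{2m},\ r_{2m-2}\\
\POm^+_{2m}(q),\ m\ge3 & r_{2m-2},\text{ and }r_k\text{ for the odd }k\in\{m-1,m\}\\
\mathrm{F}_4(q)& r_{12}
\end{array}
\]
\end{lemma}

\begin{proof}
For classical $S$, the order formula shows that a Sylow $r$-subgroup lies in a cyclic torus. An element of order $r$ has distinct eigenvalues on the natural module, apart from a possible double eigenvalue $1$ in the orthogonal groups of even dimension. Its centralizer in $S$ is therefore a torus. In $\mathrm F_4(q)$ the centralizer is the cyclic torus of order $q^4-q^2+1$.
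\end{proof}

\begin{lemma}\label{thin}
A group with a unique nonsolvable composition factor is thin if that factor is $\PSL_2(q)$, $\PSL_3(q)$, $\PSU_3(q)$ or one of
\[
\A_7,\ \A_8,\ \A_9,\ \PSL_5(2),\ \PSU_4(2),\ \PSU_4(3),\ \PSU_6(2),\ \Sp_6(2),\ \PSp_6(3),\ \Omega_7(3).
\]
Every rich subgroup of $\Omega_8^+(2)$ lies in a subgroup $(\A_5\times\A_5).2^2$.
\end{lemma}

\begin{proof}
It suffices to consider the simple groups. By Burnside's $p^aq^b$ theorem, the order of a rich group has at least two prime factors greater than $3$, counted with multiplicity. In each of the ten displayed groups the part of the order prime to $6$ divides $5\cdot7\cdot11\cdot13\cdot31$. The primes $7$, $11$, $13$ and $31$ are regular when they occur, except that in $\PSL_5(2)$ the prime $5$ is regular in place of $7$. So Lemma~\ref{key} applies.

A maximal subgroup of $\PSL_2(q)$, $\PSL_3(q)$ or $\PSU_3(q)$ has at most one nonsolvable composition factor, which is $\A_7$ or a smaller group of one of these three kinds \cite[Tables~8.1--8.6]{BHR}. Hence these groups are thin.

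Finally, $|\Omega_8^+(2)|=2^{12}\cdot3^5\cdot5^2\cdot7$ and $7$ is regular, so a rich subgroup has order divisible by $25$. The only maximal subgroups of such order are the groups $(\A_5\times\A_5).2^2$ \cite{Atlas}.
\end{proof}

\begin{theorem}[Hering \cite{Hering}; see {\cite[Appendix~1]{Liebeck}}]\label{hering}
Let $X\le\GL_d(p)$ be transitive on the nonzero vectors. Then $X$ is not rich. Suppose that $p=2$, or that $d>2$ and $p^d\ne3^4,3^6$. Then $X\le\GaL_1(p^d)$, or $X\res$ is $\SL_n(s)$ or $\T_n(s)$ acting naturally with $s^n=p^d$, or $X=\A_7$ and $p^d=16$.
\end{theorem}

It follows that \emph{a $2$-homogeneous permutation group is not rich}: it either has odd order or is $2$-transitive, and a $2$-transitive group is almost simple or affine.

\section{Orbits and examples}

Let $V$ be a vector space over $F=\F_q$ with a nondegenerate alternating form $\beta$ or a nondegenerate quadratic form $\kappa$. The semisimilarities of the form make up $\GaSp(V)$ or $\GaO(V)$. For even $q$ we identify the corresponding projective group with the group of \emph{semi-isometries}, that is, of semisimilarities with multiplier $1$. A \emph{point} is a $1$-space, and a \emph{hyperbolic line} is a nondegenerate $2$-space of a symplectic space.

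Let $E$ be a field with $F\subseteq E\subseteq\End(V)$. A \emph{lift} of $\kappa$ to $E$ is a quadratic form $\kappa_E$ over $E$ with $\kappa=\Tr_{E/F}\circ\kappa_E$. A group of semisimilarities \emph{preserves} the lift if it normalizes $E$. If $g$ has multiplier $\lambda\in F^*$ and induces $\tau\in\Aut(E)$, then
\begin{equation}\label{lift}
\kappa_E(vg)=\lambda\,\kappa_E(v)^\tau\quad\text{for all }v\in V.
\end{equation}
Indeed, the values of the difference of the two sides have trace $0$ and are closed under multiplication by squares, and the squares span $E$. All of this applies equally to $\beta$. The field extension subgroups of types $\Sp_{2a}(q^b)$ and $\GO_m^+(q^2)$ preserve lifts. Put
\[
\Lambda=\{\mu F^*:\mu\in E,\ \Tr_{E/F}(\mu)\ne0\}.
\]

\begin{lemma}\label{trace}
If $E\ne F$ and $\Phi\le\Aut(E)$ is transitive on $\Lambda$, then $|E|=q^2\in\{4,16\}$ and $\Phi=\Aut(E)$.
\end{lemma}

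\begin{proof}
Let $|E|=q^b$. Each coset in $\Lambda$ contains exactly one element of trace $1$, so $q^{b-1}=|\Lambda|\le|\Phi|\le bf$. This forces $b=2$ and $q\in\{2,4\}$, with equality throughout.
\end{proof}

For even $q$, let $\mathcal Q$ be the set of quadratic forms with polar form $\beta$. Composing with the trace is a type-preserving bijection from $\mathcal Q$ onto the corresponding set over any subfield, and it commutes with semi-isometries. So the action on $\mathcal Q$ does not depend on the field over which we work.

\begin{lemma}[Inglis]\label{forms}
For even $q$, a group of semi-isometries of $\beta$ has equally many orbits on $\mathcal Q$ and on $V$.
\end{lemma}

\begin{proof}
We may assume that $q=2$. Let $g\in\Sp(V)$ and $\kappa\in\mathcal Q$. The function $\kappa(v)+\kappa(vg)$ is linear in $v$ and vanishes on $\ker(g-1)$, so it equals $\theta(v)+\theta(vg)$ for some linear functional $\theta$. Thus $g$ fixes $\kappa_0=\kappa+\theta$, and $w\mapsto\kappa_0+\beta(w,\cdot)$ is a bijection $V\to\mathcal Q$ commuting with $g$. The two permutation characters therefore agree.
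\end{proof}

\begin{example}\label{example}
Let $q$ be even and let $T=\T_{2a}(q)$ be nonsolvable. It is transitive on nonzero vectors; for $\Sp_4(2)'$ and $\G_2(2)'$ this holds because $15$ and $63$ are odd. By Lemma~\ref{forms}, $T$ is transitive on the forms of each type. A form of minus type on $V_1\perp V_2$ is a pair of forms of opposite types, so $T\wr\Sy_2$ is transitive on such forms. In particular,
\[
\Sp_8(2)=(\A_6\wr\Sy_2)\,\GO_8^-(2)\quad\text{and}\quad\Sp_{12}(2)=(\PSU_3(3)\wr\Sy_2)\,\GO_{12}^-(2).
\]
If $q$ is a square, we may multiply the interchange of $V_1$ and $V_2$ by an involutory field automorphism. This gives a factor $H$ with $H\cap L=T\times T$.
\end{example}

\begin{lemma}\label{points}
Let $\dim V=2m$, where $q$ is even, or $q\ge4$ and $m\ge2$. Let $X\le\GaSp(V)$ be transitive on points. Then either $X$ is solvable and $|X|_p$ divides $2mf$, or $X$ preserves a lift of $\beta$ to $\F_{q^b}$ and $X\res=\T_{2a}(q^b)$ with $ab=m$. In the second case $N_{\Sp(V)}(X\res)/X\res$ is cyclic of order dividing $c$, with $c$ as in Table~\ref{tabS}.
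\end{lemma}

\begin{proof}
After adjoining the scalars we may apply Theorem~\ref{hering}. Suppose that $X\nleqslant\GaL_1(q^{2m})$. As $T=X\res$ lies in $\Sp(V)$, the $\F_pT$-module $V$ is self-dual. This excludes $\A_7$, and $\SL_n(s)$ for $n\ge3$, so $T=\T_{2a}(s)$. The centralizer $E$ of $T$ in $\End(V)$ is a field of order $s$ that contains $F$ and is normalized by $X$. Let $\beta_E$ be a nonzero $T$-invariant alternating form over $E$. By Schur's lemma there are just $|E|$ invariant $F$-bilinear forms, namely the forms $\Tr_{E/F}(\mu\beta_E)$ with $\mu\in E$. So $\beta$ has a lift. Finally, $N_{\Sp(V)}(T)\le\Sp_{2a}(q^b).b$, and $T$ is self-normalizing in $\Sp_{2a}(q^b)$ except that $\Sp_4(2)'$ and $\G_2(2)'$ have index $2$ in their normalizers.
\end{proof}

\begin{lemma}\label{lines}
Let $\dim V=2m\ge4$, and let $X\le\GaSp(V)$ be transitive on hyperbolic lines. Then $X$ is transitive on points. If $q\ge4$, then either
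\begin{itemize}
\item[(a)] $X\res=\T_{2m}(q)$; or
\item[(b)] $q=4$, $m$ is even, $X\res=\T_m(16)$, and $X$ preserves a lift of $\beta$ to $\F_{16}$ and induces all automorphisms of that field.
\end{itemize}
\end{lemma}

\begin{proof}
An orbit on points meets every hyperbolic line in the same number of points. Subtracting a constant from its characteristic function, we obtain a real function $\varphi$ that sums to zero over every hyperbolic line, and hence over all points. Let $D$ be the $0$--$1$ matrix of the relation of non-orthogonality on points, let $J$ be the all-one matrix, and put $t=q^{2m-2}$. The $t$ hyperbolic lines through a point partition the points not orthogonal to it, so $D\varphi=-t\varphi$. Counting the points outside two hyperplanes gives $D^2=tI+t(q-1)J$. Hence $t^2\varphi=t\varphi$. So $\varphi=0$, and the orbit contains every point.

Now let $q\ge4$. The number of hyperbolic lines is divisible by $t$, and $t>2mf$. By Lemma~\ref{points}, $X$ preserves a lift $\beta_E$ and $X\res=\T_{2a}(|E|)$. The map $\langle u,w\rangle\mapsto\beta_E(u,w)F^*$ sends the set of hyperbolic lines onto $\Lambda$. The result follows from~\eqref{lift} and Lemma~\ref{trace}.
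\end{proof}

Next let $V=F^2\otimes W$, where $(W,\beta)$ is a symplectic space of dimension $2\ell\ge4$, and define
\begin{equation}\label{tensorform}
\kappa(e_1\otimes u+e_2\otimes w)=\beta(u,w).
\end{equation}
The subgroup of $\PGaO(V)$ of type $\Sp_2(q)\otimes\Sp_{2\ell}(q)$ is induced by the maps $g_1\otimes g_2$ with $g_1\in\GaL_2(q)$ and $g_2\in\GaSp(W)$. It meets $\POm(V)$ in $(\PSp_2(q)\times\PSp_{2\ell}(q)).\gcd(2,\ell,q-1)$ \cite[\S4.4]{KL}.

\begin{lemma}\label{tensor}
Let $H$ be a rich subgroup of this group that is transitive on the points $\langle v\rangle$ with $\kappa(v)=1$, and let $H_1$ and $H_2$ be the projective groups it induces on $F^2$ and $W$. Then $H_2$ is transitive on hyperbolic lines, $q\ge4$, and $H\res=H_1\res\times H_2\res$ with $H_1\res\ne1$.
\end{lemma}

\begin{proof}
For $v$ as in~\eqref{tensorform}, $\langle u,w\rangle$ is the smallest subspace $Y$ of $W$ with $v\in F^2\otimes Y$. So $\langle v\rangle\mapsto\langle u,w\rangle$ is an equivariant map onto the set of hyperbolic lines. By Lemma~\ref{lines} and Theorem~\ref{hering}, $H_2$ is not rich. Hence $H_1$ is nonsolvable and $q\ge4$. Now $H_2\res$ is simple by Lemma~\ref{lines}, and Lemma~\ref{product} applies.
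\end{proof}

We also need two standard facts about the spin embedding of $S=\Omega_7(q)$ in $\POm_8^+(q)$; see \cite[\S3.1]{Kleidman} and \cite[Tables~8.29 and~8.50]{BHR}.
\begin{itemize}
\item[(S1)] $S$ is transitive on each $\POm_8^+(q)$-orbit of nonsingular points, with stabilizer $\G_2(q)$.
\item[(S2)] If $q$ is even, then $S\cong\Sp_6(q)$ has one class of subgroups $\G_2(q)$, the action on nonsingular points extends to $\Aut(S)$, and the subgroup $\N_2$ of $S$ acts on the spin module as $\Sp_2(q)\otimes\Sp_4(q)$.
\end{itemize}

\section{Strategy of proof}

We first pass to a maximal factorization and dispose of the groups that are not classical.

\begin{lemma}[{\cite[Lemma~2(i)]{LPS96}}]\label{reduce}
Let $G=HK$ be almost simple with socle $L$ and core-free factors. Without changing $H\cap L$ and $K\cap L$, we may arrange that $HL=KL=G$. Every maximal subgroup containing $H$ or $K$ is then core-free.
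\end{lemma}

\begin{proof}
Put $G^*=HL\cap KL$. If $hk\in G^*$ with $h\in H$ and $k\in K$, then $h,k\in G^*$. So $G^*=(H\cap G^*)(K\cap G^*)$, and both factors supplement $L$ in $G^*$.
\end{proof}

\begin{lemma}\label{nonclassical}
Theorem~\ref{main} holds if $L$ is not classical.
\end{lemma}

\begin{proof}
No factor in the lists for exceptional and sporadic socles \cite{HLS,Giudici} is rich. So $L=\A_n$, and $n\ge10$ by Lemma~\ref{thin}. By \cite[Theorem~D and Remark~2]{LPS}, either (a.2) holds, or for some $k\le5$ one factor lies between $\A_{n-k}$ and $\Sy_{n-k}\times\Sy_k$ and the other is $k$-homogeneous. A $k$-homogeneous group with $2\le k\le n/2$ is $2$-homogeneous~\cite{LW}, and so is not rich. Thus if $H$ is the $k$-homogeneous factor, then $k=1$ and (a.1) holds. Otherwise $k=5$ and $H\ge\A_{n-5}\times\A_5$, because $H$ is rich. Then $K$ is $5$-transitive~\cite{LW}, so it is $\M_{12}$ or $\M_{24}$ \cite[Chapter~7]{Cameron}.
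\end{proof}

\begin{hypothesis}\label{hyp}
The group $G=HK$ is almost simple with classical socle $L$, where $H$ is rich, $K$ is core-free and $HL=KL=G$. The subgroups $A\ge H$ and $B\ge K$ are maximal in $G$.
\end{hypothesis}

We need only the following weak form of the classification of maximal factorizations. It is Theorem~A and Tables~1--4 of~\cite{LPS}, together with the two additions in \cite[\S2]{GGS}, with most of the side conditions dropped.

\begin{theorem}[Liebeck, Praeger and Saxl]\label{LPS}
Let $G=AB$ be a maximal factorization with core-free factors, where the socle $L$ is classical and is not listed in Lemma~\ref{thin}. Up to order and conjugation in $\Aut(L)$, the types of $A$ and $B$ appear in one row of Table~\ref{tabLPS}.
\end{theorem}

\begin{table}[htbp]
\caption{Types of the factors in Theorem~\ref{LPS}. In $\GL_a(q^b)$ and $\Sp_{2a}(q^b)$ the degree $b$ is prime.}\label{tabLPS}
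\centering\small
\begin{tabular}{|l|l|p{2.6cm}|p{7.2cm}|}
\hline
row & $L$ & one factor & the other factor\\
\hline
1 & $\PSL_n(q)$ & $\Pa_1$, $\Pa_{n-1}$, $\GL_1\times\GL_{n-1}$ & $\GL_a(q^b)$, $\Sp_n(q)$\\
2 & $\PSU_n(q)$, $n$ even & $\N_1$ & $\Pa_{n/2}$, $\Sp_n(q)$, $\GL_{n/2}(q^2)$, $\Suz$ ($n=12$, $q=2$)\\
3 & $\PSU_9(2)$ & $\Pa_1$ & $\mathrm J_3$\\
4 & $\POm^-_{2m}(q)$ & $\Pa_1$, $\N_1$, $\N_2^+$ & $\GU_m(q)$ ($m$ odd), $\GO^-_m(q^2)$ ($m$ even), $\A_{12}$ ($m=5$, $q=2$)\\
\hline
5 & $\Omega_{2m+1}(q)$, $q$ odd & $\N_1^-$ & $\Pa_m$, $\PSp_6(q)$ ($m=6$), $\mathrm F_4(q)$ ($m=12$)\\
6 & $\Omega_7(q)$, $q$ odd & $\G_2(q)$ & $\Pa_1$, $\N_1^\pm$, $\N_2^\pm$\\
7 & $\PSp_{2m}(q)$ & $\Sp_{2a}(q^b)$ & $\Pa_1$; for even $q$ also $\N_2$, $\GO^\pm_{2m}(q)$\\
8 & $\Sp_{2m}(q)$, $q$ even & $\GO^-_{2m}(q)$ & $\Pa_m$, $\Sp_m(q)\wr\Sy_2$, $\GO^+_{2m}(q)$, $\Sp_{2m}(q^{1/2})$, $\Sy_{10}$ ($m=4$, $q=2$)\\
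9 & $\Sp_6(q)$, $q$ even & $\G_2(q)$ & $\Pa_1$, $\N_2$, $\GO_6^\pm(q)$\\
10 & $\Sp_4(q)$, $q$ even & $\Sz(q)$ & $\Sp_2(q)\wr\Sy_2$\\
11 & $\Sp_8(2)$ & $\PSL_2(17)$ & $\GO_8^+(2)$\\
\hline
12 & $\POm^+_{2m}(q)$ & $\N_1$ & $\Pa_{m-1}$, $\Pa_m$, $\GL_m(q)$; for even $m$ also $\GU_m(q)$, $\Sp_2(q)\otimes\Sp_m(q)$, $\GO_m^+(q^2)$, $\Omega_9(q)$ ($m=8$), $\Co_1$ ($m=12$, $q=2$); for $m=4$ also spin $\Omega_7(q)$, $\Omega_8^-(q^{1/2})$, $\A_9$ ($q=2$), $\Omega_8^+(2)$ ($q=3$)\\
\hline
13 & $\POm^+_{2m}(q)$ & \multicolumn{2}{p{10.1cm}|}{both factors among: parabolic, $\N_2^\pm$, $\GL_m(q)$, $\GU_m(q)$ ($m$ even); for $m=4$ also $\Omega_8^-(q^{1/2})$, $\A_9$ ($q=2$), $\Omega_8^+(2)$ and $2^6.\A_8$ ($q=3$)}\\
\hline
\end{tabular}
\end{table}

In row 12 with $m=4$, the triality images that fix a subspace or a pair of nondegenerate $4$-spaces have been omitted, apart from $\Pa_3$ and $\Pa_4$, as they are intransitive on $[G:\N_1]$. We now apply Lemma~\ref{key} twice, first to $G$ and then to $A$.

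\begin{lemma}\label{first}
In Theorem~\ref{LPS}, let $L\ne\PSL_6(2),\Omega_8^+(2)$, and suppose that $|B|$ is divisible by the primes listed for $L$ in Lemma~\ref{primes}. Then $B$ is one of the following:
\begin{itemize}
\item[(a)] $\GL_1(q^n)$ in row 1, or $\mathrm J_3$ in row 3;
\item[(b)] $\Sp_{2a}(q^b)$, $\G_2(q)$, $\Sz(q)$ or $\PSL_2(17)$ in rows 6--11, or $\N_1^-$ or $\GO^-_{2m}(q)$ with $m$ even in rows 5, 7 and 8;
\item[(c)] $\N_1$, or its triality image $\Omega_7(q)$, in row 12 with $m$ even.
\end{itemize}
In particular, $L$ is not an orthogonal group of minus type.
\end{lemma}

\begin{proof}
We name a listed prime that does not divide the order of each other type. In rows 1--4 take $r_n$, $r_{n^*}$, $r_{18}$ and $r_{2m}$, respectively, for the first factor. For the second factor take $r_{n-1}$ in row 1, $r_{2n-2}$ in row 2 and $r_{2m-2}$ in row 4. In rows 5--11 take $r_m$ for $\N_1^-$ and $\GO^-_{2m}(q)$ with $m$ odd, and $r_{2m}$ otherwise. In rows 12 and 13 take $r_k$, where $k\in\{m-1,m\}$ is odd, for $\N_1$ with $m$ odd, $\N_2^-$, $\GU_m(q)$, $\Omega_8^+(2)$ and $2^6.\A_8$, and take $r_{2m-2}$ otherwise.
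\end{proof}

\begin{proposition}\label{four}
Under Hypothesis~\ref{hyp}, up to conjugation in $\Aut(L)$, one of the following holds.
\begin{itemize}
\item[(a)] $L=\POm^+_{2m}(q)$ with $m$ even, $B=\N_1$, and $A$ has type $\Sp_2(q)\otimes\Sp_m(q)$, $\GO^+_m(q^2)$ or spin $\Omega_7(q)$.
\item[(b)] $L=\Sp_{2m}(q)$ with $m$ and $q$ even, $B$ has type $\GO^-_{2m}(q)$, and $A$ has type $\Sp_m(q)\wr\Sy_2$, $\GO^+_{2m}(q)$ or $\Sp_{2a}(q^b)$.
\item[(c)] $L=\Sp_{2m}(q)$ with $m\ge3$ and $q\ge4$ even, and $A=\N_2$.
\item[(d)] $L=\Sp_4(q)$, $A$ has type $\Sp_2(q)\wr\Sy_2$, and $B$ has type $\Sz(q)$.
\end{itemize}
\end{proposition}

\begin{proof}
Neither $L$ nor $A$ is thin, so Theorem~\ref{LPS} applies. For $L=\PSL_6(2)$ all the groups in row 1 are thin. For $L=\Omega_8^+(2)$, Lemma~\ref{thin} shows that $25$ divides $|A|$, which forces (a). For any other $L$, the regular primes of $G$ do not divide $|H|$, so they divide $|B|$ and Lemma~\ref{first} applies. In row 12 we use triality to assume that $B=\N_1$. If $m=2$ and $B$ has type $\Sp_2(q^2)$ in row 7, then $q$ is even because $\Pa_1$ is thin, and a graph automorphism changes the type of $B$ to $\GO_4^-(q)$.

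Since $|G:B|$ divides $|H|$, no prime divisor of $|G:B|$ is regular for $A$. But in each of the following cases with $A$ not thin, the prime $r$ divides $|G:B|$ and is regular for $A$ by Lemma~\ref{primes}, unless the nonsolvable composition factor of $A$ is $\PSL_6(2)$.
\[
\begin{array}{llll}
\text{row}&B&A&r\\ \hline
1&\GL_1(q^n)&\text{any}&r_{n-2}\\
3&\mathrm J_3&\Pa_1&r_{14}\\
5&\N_1^-&\text{any}&r_m\\
6,\ 9&\G_2(q)&\text{any, except $\N_2$ in row 9}&r_4\\
7&\Sp_{2a}(q^b),\ m\ge3&\text{any, except $\N_2$ with $q\ge4$}&r_{2m-2}\\
8&\GO^-_{2m}(q)&\Pa_m,\ \Sp_{2m}(q^{1/2})&r_m\\
11&\PSL_2(17)&\GO_8^+(2)&r_3\\
12&\N_1&\Pa_{m-1},\ \Pa_m,\ \GL_m(q),\ \Omega_9(q),\ \Omega_8^-(q^{1/2})&r_m\\
12&\N_1&\GU_m(q)&r_{m^*}
\end{array}
\]
(For $\PSL_7(2)$ in row 1, the prime $r_5$ is regular for $A$, so there is no exception.) Apart from (a)--(d), four small cases remain.

\emph{Rows 8 and 12 with $(m,q)=(6,2)$ and $A$ involving $\PSL_6(2)$.} A subgroup $A_0$ of index at most $2$ in $A$ stabilizes a totally isotropic $6$-space $W$ and induces $\GL(W)$ with solvable kernel. The set $[G:B]$ consists of the forms $\kappa$ of minus type or of the nonsingular vectors $v$. Restricting $\kappa$ or $\beta(v,\cdot)$ to $W$ maps it onto the $63$ nonzero functionals on $W$, with fibers of equal size. Now $H\cap A_0$ has one orbit or two orbits of equal length on $[G:B]$. As $63$ is odd, it is transitive on the functionals. This contradicts Theorem~\ref{hering}.

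\emph{Row 8 with $A=\Sy_{10}$.} Here $A\cap B=\Sy_7\times\Sy_3$ \cite[5.1.9]{LPS}. So $H$ is $3$-homogeneous, and hence not rich.

\emph{Row 12 with $A$ of type $\Co_1$.} The prime $13$ divides $|G:B|$. The maximal subgroups of $\Co_1$ of order divisible by $13$ are $3.\Suz.2$ and $(\A_4\times\G_2(4)).2$, and $13$ is regular for both~\cite{Atlas}.

\emph{Row 12 with $q=3$ and $A$ of type $\Omega_8^+(2)$.} Here $27$ divides $|G:B|=1080$ and $G/L$ is a $2$-group, whereas $|H\cap L|_3=9$ by Lemma~\ref{thin}.
\end{proof}

A triality, or a graph automorphism of $\Sp_4(q)$, moves the $L$-class of $B\cap L$ in (a) and (b), and that of $A\cap L$ in (d). So in all four cases $G$ is induced by semisimilarities. For the same reason, if $B$ is given as the stabilizer of a nonsingular point or of a form of minus type, then $A$ has one of the stated types without any conjugation.

\section{The stabilizer of a point or a form}

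This section deals with cases (a) and (b) of Proposition~\ref{four}. Both depend on the following result.

\begin{proposition}\label{orth}
Let $(V,\kappa)$ have plus type and dimension $2m\ge8$ over $F=\F_q$. Let $H\le\PGaO(V)$ be rich and transitive on an $\Omega(V)$-orbit $\Delta$ of nonsingular points. Then $H$ preserves a lift $\kappa_E$, where $E=F$ or $|E|=q^2\in\{4,16\}$, such that $V=E^2\otimes_EE^{2\ell}$ and
\[
H\cap\POm(V,\kappa_E)=(U\times\PT_{2\ell}(|E|)).P.
\]
Here $U\le\PSp_2(E)$ is nonsolvable, $P\le\gcd(2,\ell,q-1)$, and the two direct factors act naturally on the two tensor factors.
\end{proposition}

\begin{proof}
Rescale $\kappa$ so that $\Delta=\{\langle v\rangle:\kappa(v)=1\}$. Choose a lift $\kappa_E$ preserved by $H$ with $|E|$ as large as possible. By Lemma~\ref{thin}, $\dim_EV\ge4$. The map $\langle v\rangle\mapsto\kappa_E(v)F^*$ sends $\Delta$ onto $\Lambda$. So \eqref{lift} and Lemma~\ref{trace} give $E=F$ or $|E|=q^2\in\{4,16\}$. In the second case $\kappa_E$ has plus type, and every nonsingular $E$-point contains a member of $\Delta$, so $H$ is transitive on the nonsingular $E$-points. We may therefore replace $F$ by $E$. Now $H$ preserves no lift to a larger field, and $m\ge2$, with $m=2$ only if $q\in\{4,16\}$. Note that
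\[
|\Delta|=q^{m-1}(q^m-1)/\gcd(2,q-1).
\]

Suppose that $m=2$. Then $\Omega(V)=\SL_2(q)\otimes\SL_2(q)$, and by Lemma~\ref{product}, $H\cap\Omega(V)$ is the direct product of its two projections. Each is $\SL_2(4)$ or $\SL_2(q)$. If $q=16$, then $17$ divides $|\Delta|$, so one of them is $\SL_2(16)$. The result holds with $\ell=1$.

Suppose that $m\ge3$. The prime $r_m$ divides $|\Delta|$, and it is regular for $\PGaO(V)$ if $m$ is odd. Hence $m=2\ell\ge4$. Apply Proposition~\ref{four} to the factorization of $H\,\POm(V)$ by $H$ and a point stabilizer. The type $\GO^+_m(q^2)$ is excluded by the choice of $E$. If $H$ normalizes a spin group $S=\Omega_7(q)$, then by (S1) the almost simple group $HS$ is the product of $H$ and a point stabilizer. Proposition~\ref{four}, applied to $HS$, shows that $q$ is even and $H$ normalizes a subgroup $\N_2$ of $S$. In view of (S2), $H$ lies in a group of type $\Sp_2(q)\otimes\Sp_{2\ell}(q)$ in every case.

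We may thus write $V=F^2\otimes W$ with $\kappa$ as in~\eqref{tensorform}, and apply Lemma~\ref{tensor}. If $H_2$ preserved a lift of $\beta$ to a larger field, then \eqref{tensorform} would give a lift of $\kappa$ preserved by $H$. So $H_2\res=\PT_{2\ell}(q)$ by Lemma~\ref{lines}. This group lies in $H$ and is self-normalizing in $\PSp_{2\ell}(q)$. Hence $H$ meets $\PSp_2(q)\times\PSp_{2\ell}(q)$ in $U\times\PT_{2\ell}(q)$ with $U$ nonsolvable, and the result follows.
\end{proof}

When $E\ne F$, the $F$-linear semi-isometries of $\kappa_E$ form a group
\begin{equation}\label{M}
M=\Omega(V,\kappa_E).2^2,
\end{equation}
in which the $E$-linear ones form $\Omega(V,\kappa_E).2$.

\begin{lemma}\label{caseA}
In case~\emph{(a)} of Proposition~\ref{four}, the triple $(L,H\cap L,K\cap L)$ lies in Table~\ref{tabO}.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{orth} to $\Delta=[G:B]$. If $E=F$, then $q\ge4$ and $H\cap L$ is as in row 1. If $E\ne F$, then $H\cap L\le M$, so $H\cap L$ is as in row 2. It remains to show that $K$ contains $S=B\cap L=\Omega_{2m-1}(q)$. Suppose that it does not.

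The primes $r_{2m-2}$ and $r_{m-1}$ are regular for $G$, so they divide $|K|$ and not $|H|$. Thus $B=(H\cap B)K$ induces a factorization of the almost simple group $B/C_B(S)$ with core-free factors. The same two primes are the ones listed for $S$ in Lemma~\ref{primes}. Also $S$ has odd rank, and $q\ne3$. So unless $(m,q)=(4,2)$, Lemmas~\ref{reduce} and~\ref{first} give
\begin{equation}\label{small}
K\cap L\le\Sp_{2a}(q^b).b\ \ (ab=m-1,\ b>1)\quad\text{or}\quad K\cap L\le\G_2(q)\ \ (m=4).
\end{equation}
These groups have order prime to $r_{2m-4}$. But this prime divides $|G:H|$, and hence $|K|$, in two cases. If $m\ge6$, it does not divide $|H|$. If $m=4$ and $E=F$, the factor $q^4-1$ occurs twice in $|L|$ and only once in $|\Sp_2(q)||\Sp_4(q)|$.

We are left with $m=4$, $q\in\{2,4\}$ and $E\ne F$. The group $M$ is generated by $E$-linear maps and a field automorphism. Each such generator $g$ has $\dim_FV(g-1)$ even, so $M\le L$. Therefore every $F$-linear element of $H$ lies in $L$, and $|G:L|\le f$. Moreover, $|K|$ is divisible by
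\[
|L:M|=q^2|\G_2(q)|/4.
\]
If $q=4$, then $|K\cap L|\ge2|\G_2(4)|$, contrary to~\eqref{small}. If $q=2$, then $G=L$ and the index of $K$ in $\Sp_6(2)$ divides $120$. By~\cite{Atlas} we have $K=\G_2(2)$, and so $H$ meets every conjugate of $K$ trivially. But the elements of order $3$ in $L$ with a $4$-dimensional fixed space form a single class, and this class meets both groups. Indeed, $H$ contains $x\otimes x$ with $x\in\SL_2(4)$ of order $3$, and $K$ contains $\SL_3(2)$ acting on $V$ with composition factors of dimensions $1,3,3,1$.
\end{proof}

\begin{lemma}\label{caseB}
In case~\emph{(b)} of Proposition~\ref{four}, the triple $(L,H\cap L,K\cap L)$ lies in row 1, 3 or 4 of Table~\ref{tabS}.
\end{lemma}

\begin{proof}
The group $H$ is transitive on the forms of minus type in $\mathcal Q$. Choose a lift $\beta_E$ preserved by $H$ with $|E|$ as large as possible. The group $\Sp(V,\beta_E)$ is not thin, so it is simple of dimension at least $4$. Apply Proposition~\ref{four} to the factorization of $H\Sp(V,\beta_E)$ by $H$ and the stabilizer of a form of minus type. By the choice of $E$, either $H$ fixes a form of plus type or it preserves a decomposition $V=V_1\perp V_2$ with $\dim V_1=\dim V_2$.

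\emph{Case 1: $H$ fixes a form $\kappa$ of plus type.} Work over $\F_2$, where $V$ has dimension at least $8$. The members of $\mathcal Q$ are the forms $\kappa_w=\kappa+\beta(w,\cdot)$, and $\kappa_w(v)=\kappa(v+w)+\kappa(w)$. Counting zeros shows that $\kappa_w$ has minus type exactly when $\kappa(w)=1$. So $H$ is transitive on the nonsingular vectors. Proposition~\ref{orth} gives $H\res=\Sp_2(4)\otimes\T_{2\ell}(4)$, and \eqref{M} gives $H/H\res\le2^2$. The centralizer of $H\res$ in $\End(V)$ is $\F_4$ and contains $F$, so $q\le4$. If $q=2$, then $H\cap L$ is as in row 4. If $q=4$, then $H\cap L$ is linear over $\F_4$, so it is as in row 3, or in row 1 when $\ell=1$.

\emph{Case 2: $H$ preserves $V=V_1\perp V_2$.} The forms of minus type are the pairs of forms of types $(+,-)$ and $(-,+)$. So $H$ interchanges $V_1$ and $V_2$, and the stabilizer $H_0$ of $V_1$ is transitive on the pairs of each kind. Thus $H_0$ has two orbits on the forms on each $V_i$. By Lemma~\ref{forms} it is transitive on the nonzero vectors of $V_i$. The two induced groups are isomorphic and nonsolvable. Lemmas~\ref{points} and~\ref{product} now give $H\res=\T_{2a}(q^b)\times\T_{2a}(q^b)$ with $2ab=m$, and $(H_0\cap L)/H\res\le c\times c$. So $H\cap L$ is as in row 1.

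It remains to show that $K$ contains the socle $S=\Omega^-_{2m}(q)$ of $B$. Suppose first that $m\ge4$. In both cases above, every odd prime divisor of $|H\cap L|$ divides $q^j-1$ for some even $j\le m$. So $r_{2m}$ and $r_{2m-2}$ divide $|K|$ and not $|H|$. If $S\nleqslant K$, then $B=(H\cap B)K$ contradicts Lemmas~\ref{reduce} and~\ref{first}.

Now let $m=2$, so that $q\ge4$ and $S\cong\SL_2(q^2)$. As $A$ is not thin, it has type $\Sp_2(q)\wr\Sy_2$ or $\GO_4^+(q)$. So $K$ and $B$ are transitive on a set $[G:A]$ of size $q^2(q^2+1)/2$. The point stabilizers in $S$ have even order, because $|S|_2=q^2$. Since $S$ has one class of involutions, each of them fixes a point. We have $|K|_2\ge q^2/2>2f\ge|B:S|$, so $K\cap S$ contains an involution, and consequently $|K|_2\ge q^2>4f$. Thus $4r_4$ divides $|K\cap S|$, and Dickson's list gives $S\le K$.
\end{proof}

\section{The remaining symplectic cases}

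\begin{lemma}\label{caseC}
In case~\emph{(c)} of Proposition~\ref{four}, the triple $(L,H\cap L,K\cap L)$ lies in row 2, 6 or 7 of Table~\ref{tabS}.
\end{lemma}

\begin{proof}
The group $A$ stabilizes a hyperbolic line $Y$, and $K$ is transitive on hyperbolic lines. By Lemma~\ref{lines}, either $m=3$ and $K\cap L=\G_2(q)$, or $q=4$, $m$ is even and $K\cap L=\T_m(16).2$.

Suppose that $K\cap L=\G_2(q)$. By (S1) and (S2), $H$ is transitive on the nonsingular points of the spin module, and it lies in a group of type $\Sp_2(q)\otimes\Sp_4(q)$ there. Apply Lemmas~\ref{tensor} and~\ref{lines}. If $H_2\res=\Sp_4(q)$, we obtain row 6. Otherwise $q=4$, $H\res=\Sp_2(4)\times\Sp_2(16)$ and $H_2\cap\Sp_4(4)=\Sp_2(16).2$, which is row 7.

Suppose that $K\cap L=\T_m(16).2$, and let $\beta_E$ be the lift preserved by $K$. The $E$-span $EY$ is a nondegenerate $4$-space over $F$. So $A\cap K$ fixes the hyperbolic line $EY\cap Y^\perp$ of $Y^\perp$. As $A=H(A\cap K)$, the group $H$ is transitive on the hyperbolic lines of $Y^\perp$. Since $m-1$ is odd, Lemmas~\ref{lines} and~\ref{product} give $H\res=\Sp_2(4)\times\T_{2m-2}(4)$. This is row 2 unless $m=4$ and $H\cap L=\Sp_2(4)\times\G_2(4)$.

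In that last case $|H|_2\le2^{15}=|G:K|_2$, so $H$ meets every conjugate of $K$ in a group of odd order. The involutions $t\in\Sp_8(4)$ such that $\dim V(t-1)=4$ and $\beta(v,vt)\ne0$ for some $v$ form a single class~\cite[\S7]{AS}. The group $K$ contains one, namely a product of transvections from the two factors of $\Sp_2(16)\times\Sp_2(16)$. So does $H$: multiply a transvection of $\Sp_2(4)$ by a short root element $s$ of $\G_2(4)$, for which $\dim Y^\perp(s-1)=3$. This is a contradiction.
\end{proof}

\begin{lemma}\label{caseD}
In case~\emph{(d)} of Proposition~\ref{four}, the triple $(L,H\cap L,K\cap L)$ lies in row 5 of Table~\ref{tabS}.
\end{lemma}

\begin{proof}
Here $f\ge3$ is odd, and so is $|G:L|$. By Lemma~\ref{product}, $H$ meets $\Sp_2(q)\times\Sp_2(q)$ in $\SL_2(2^{f_1})\times\SL_2(2^{f_2})$, where $f_1$ and $f_2$ divide $f$. Since $|G:B|_2=q^2$ divides $|H|$, we have $f_1+f_2+1\ge2f$, and hence $f_1=f_2=f$. Next, $|G:A|=q^2(q^2+1)/2$ divides $|K|$, so $8r_4$ divides $|K\cap L|$. No maximal subgroup of $\Sz(q)$ has order divisible by $8r_4$ \cite[Theorem~9]{Suzuki}. Therefore $K\cap L=\Sz(q)$.
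\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{nonclassical} and~\ref{reduce} we may assume Hypothesis~\ref{hyp}. Proposition~\ref{four} leaves four cases, and these are settled by Lemmas~\ref{caseA}, \ref{caseB}, \ref{caseC} and~\ref{caseD}.
\end{proof}

\end{document}
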